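# Stable processes with the Markov property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real symmetric $\alpha$-stable processes that are Markov, for every $0<\alpha<2$ and every totally ordered time set. We also determine all stationary $\alpha$-stable Markov processes, symmetric or not. Apart from trivial cases, these are the Ornstein–Uhlenbeck processes (in discrete time, the AR(1) processes) and their time reversals. Both results follow from a complete description of when two jointly stable random vectors are conditionally independent given a real stable variable.

## 1. Introduction

Throughout, $0<\alpha<2$. A process is *$\alpha$-stable* if all its finite-dimensional laws are $\alpha$-stable, constants being allowed. It is *S$\alpha$S* if these laws are also symmetric. It is *Markov* if, at every time, past and future are conditionally independent given the present. Equality in law of processes refers to finite-dimensional laws.

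### Previous results

Gaussian Markov processes are classical. The stable problem was taken up by Adler, Cambanis and Samorodnitsky [1]. They gave necessary conditions for an S$\alpha$S process with $1<\alpha<2$ to be Markov, and applied them to time-changed Lévy motions, sub-Gaussian processes, moving averages and harmonizable processes. They also exhibited two different stationary Markov families: the Ornstein–Uhlenbeck processes and their time reversals.

Dombry and Eyi-Minko [2] record that no complete characterization of S$\alpha$S Markov processes is known, and I know of none since. They classified the stationary *max-stable* Markov processes. Related results are due to Papastathopoulos and Strokorb [4], on conditional independence in max-stable laws with positive continuous densities, and to Wolpert and Brown [8], on integer-valued, reversible, stationary, infinitely divisible Markov processes.

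For multivariate Lévy processes, Engelke, Ivanovs and Thøstesen [3] characterized conditional independence of entire sample paths. They showed that conditional independence at all fixed times is strictly stronger, and remarked that it is unclear how to characterize the fixed-time notion. It is the fixed-time notion that the Markov problem requires.

### New results

Call a Lévy process $\Lambda$ in $\mathbb R^d$ a *Cauchy process* if $\Lambda(r)\overset d=r\Lambda(1)$ for all $r>0$. This includes $\Lambda(r)=ra$.

**Theorem 1.** *Let $(X,Y,Z)$ be $\alpha$-stable in $\mathbb R^d\times\mathbb R\times\mathbb R^{d'}$, with $Y$ nonconstant. Then $X$ and $Z$ are conditionally independent given $Y$ if and only if the following holds, possibly after exchanging $X$ and $Z$.*

*(a) When the support of $Y$ is $\mathbb R$: for some vector $a$, the vector $X-aY$ is independent of $(Y,Z)$.*

*(b) When the support of $Y$ is a half-line with endpoint $y_0$:*
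$$(X,Y,Z)\overset d=\big(\Lambda(|Y-y_0|)+X^\circ,\ Y,\ Z\big),$$
*where $\Lambda$ is a Cauchy process, $X^\circ$ is $\alpha$-stable, and $\Lambda$, $X^\circ$, $(Y,Z)$ are independent.*

Case (b) arises only if $\alpha<1$ and $Y$ is totally skewed, and it is a real exception. Let $\mathbb Ee^{-\lambda Y}=e^{-\lambda^\alpha}$, and let $C_1,C_2$ be standard Cauchy variables, all three independent. Then $(YC_1,Y,YC_2)$ has characteristic function $\exp\{-(|s|+|u|-i\theta)^\alpha\}$ at $(s,\theta,u)$. It is therefore $\alpha$-stable. Its outer coordinates are conditionally independent given $Y$, but the conclusion of (a) fails.

For a real $\alpha$-stable process $(\xi_t)_{t\in T}$ on a totally ordered set, consider the following condition.

**(H)** The nonconstant $\xi_t$ either all have support $\mathbb R$, or all have a half-line as support.

It holds automatically if $\xi$ is symmetric, if $\xi$ is stationary, or if $\alpha\ge1$.

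**Theorem 2.** *Under (H), $\xi$ is Markov if and only if $T$ can be partitioned into intervals such that the restrictions of $\xi$ to them are independent, and each restriction $(\xi_t)_{t\in I}$ has the following form. There are a partition $I=I_-\cup I_+$ with $I_-<I_+$ (either part may be empty) and a function $g:I\to\mathbb R\setminus\{0\}$ such that $\zeta_t=\xi_t/g(t)$, $t\in I$, satisfies*
$$
\begin{aligned}
&\zeta_u-\zeta_t\ \text{ is independent of }(\zeta_s)_{s\le t}&&\text{for }t<u\text{ in }I_+,\\
&\zeta_s-\zeta_t\ \text{ is independent of }(\zeta_u)_{u\ge t}&&\text{for }s<t\text{ in }I_-.
\end{aligned}\tag{1}
$$
*For S$\alpha$S processes, (1) is equivalent to the representation in law*
$$\xi_t=g(t)\big(V_\pm+L_\pm(\tau(t))\big),\qquad t\in I_\pm .\tag{2}$$
*Here $(V_-,V_+)$ is an arbitrary S$\alpha$S vector, $L_-$ and $L_+$ are standard S$\alpha$S Lévy motions, and these three objects are independent. The function $\tau\ge0$ is nonincreasing on $I_-$ and nondecreasing on $I_+$.*

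The example above shows that (H) cannot be dropped. Without (H), Theorem 1 still gives a necessary and sufficient criterion when applied to finite parts of the past and future.

**Theorem 3.** *A real stationary $\alpha$-stable process on $T=\mathbb Z$ or $\mathbb R$ is Markov if and only if it, or its time reversal, is equal in law to one of the following.*

- *For $T=\mathbb Z$: the process $\sum_{k\ge0}a^k\varepsilon_{t-k}$, with $|a|<1$ and i.i.d. $\alpha$-stable $\varepsilon_t$; a process constant in time; or $\mu+(-1)^tV$, with $\mu\in\mathbb R$ and $V$ S$\alpha$S.*
- *For $T=\mathbb R$: the process $\int_{-\infty}^te^{-\lambda(t-s)}\,dL_s$, with $\lambda>0$ and $L$ an $\alpha$-stable Lévy process; a process constant in time; or an i.i.d. family.*

No continuity or measurability in time is assumed.

### Method

The key idea comes from [2, Proposition 5]. One rescales the conditional independence identity, and terms of different homogeneity must then balance separately. In [2], one term makes the past and future of a spectral function independent. The other forces a nonnegative quantity to vanish, so that one of the two is deterministic.

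That argument uses an explicit formula for max-stable conditional laws. For sums we use instead the contributions of one and of two large jumps. One jump gives independence (Section 2). Two jumps give orthogonality of two spaces of functions (Section 3). Cancellation between jumps is the new difficulty, and Sections 4 and 5 recover the positivity that is needed.

## 2. Preliminaries and the one-jump condition

An $\alpha$-stable vector $\Xi$ is infinitely divisible without Gaussian part. Its Lévy measure satisfies $\nu(rE)=r^{-\alpha}\nu(E)$, and its characteristic function has no zeros. We use the following standard facts [6, 7].

**(S1)** Two jointly stable real variables are independent if and only if their Lévy measure is carried by the axes. Jointly stable families are mutually independent as soon as any two variables from different families are independent.

**(S2)** We have $\mathbb P(|\Xi|>r)\le Cr^{-\alpha}$. If $\varphi$ is bounded, continuous and zero near the origin, then $t^{-1}\mathbb E\varphi(t^{1/\alpha}\Xi)\to\int\varphi\,d\nu$ as $t\downarrow0$.

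**(S3)** A nonconstant real stable $Y$ has Lévy density $n(w)=c_\pm|w|^{-1-\alpha}$ for $\pm w>0$, and $|\mathbb Ee^{i\theta Y}|=e^{-\sigma|\theta|^\alpha}$ with $\sigma>0$. Its support is a half-line if $\alpha<1$ and $c_+c_-=0$, and is $\mathbb R$ otherwise. For $\alpha<1$, a stable vector is in law a constant plus the absolutely convergent sum of the points of a Poisson process with intensity $\nu$.

Let $(X,Y,Z)$ be as in Theorem 1, with Lévy measure $\nu$. Replacing $Y$ by $-Y$ if necessary, we assume that
$$0<c_+\le c_-\qquad\text{or}\qquad c_+>0=c_-.$$
By polar decomposition there are random vectors $(A_\pm,B_\pm)$, which we call *marks*, such that
$$\int_{y\ne0}\varphi\,d\nu=\int\mathbb E\,\varphi(wA_{\operatorname{sgn}w},\,w,\,wB_{\operatorname{sgn}w})\,n(w)\,dw .$$
If $c_-=0$, put $A_-=0$ and $B_-=0$. Since $\nu$ is finite outside the unit ball, $\mathbb E|A_\pm|^\alpha$ and $\mathbb E|B_\pm|^\alpha$ are finite.

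The next lemma is essentially contained in [3]. We include a short proof.

**Lemma 1.** *If $X$ and $Z$ are conditionally independent given $Y$, then $A_+$ is independent of $B_+$, $A_-$ is independent of $B_-$, and $\nu(y=0,\ x\ne0,\ z\ne0)=0$.*

*Proof.* Let $(X_t,Y_t,Z_t)_{t\ge0}$ be the Lévy process with the given law at time 1. Each increment is in law a multiple of $(X,Y,Z)$ plus a constant, so it has the same conditional independence. The increments are independent. Hence the restrictions of $X_\cdot$ and $Z_\cdot$ to $2^{-k}\mathbb N$ are conditionally independent given the restriction of $Y_\cdot$ to $2^{-l}\mathbb N$, for all $l\ge k$. Let $l\to\infty$, using martingale convergence, and then $k\to\infty$. The paths $X_\cdot$ and $Z_\cdot$ are thus conditionally independent given $Y_\cdot$.

Consequently, a function $U$ of $(X_\cdot,Y_\cdot)$ and a function $V$ of $(Z_\cdot,Y_\cdot)$ are independent whenever the pair $(U,V)$ is independent of $Y_\cdot$. By the Lévy–Itô decomposition and the Poisson marking theorem, this applies to two pairs.

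The first is $(\Delta X/\Delta Y,\Delta Z/\Delta Y)$ at the first jump with $\pm\Delta Y>1$, when $c_\pm>0$. It has the law of $(A_\pm,B_\pm)$. The second pair counts the jumps in $[0,1]$ with $\Delta Y=0$ and, respectively, $|\Delta X|>\varepsilon$ or $|\Delta Z|>\varepsilon$. Its covariance is $\nu(y=0,|x|>\varepsilon,|z|>\varepsilon)$, which must therefore vanish. ∎

Splitting $\nu$ accordingly gives
$$(X,Y,Z)\overset d=(X'+X^\circ,\ Y,\ Z'+Z^\circ).\tag{3}$$
Here $X^\circ$, $Z^\circ$, $(X',Y,Z')$ are independent and stable, and the last has Lévy measure $\nu|_{\{y\ne0\}}$. Dividing conditional characteristic functions by the characteristic functions of $X^\circ$ and $Z^\circ$ shows that $X'$ and $Z'$ are conditionally independent given $Y$.

## 3. The two-jump condition

In Sections 3–5 the marks are real-valued. Put
$$m(dw)=n(w)n(1-w)\,dw\qquad\text{on }(-\infty,\tfrac12)\setminus\{0\}.$$
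Let $A'_\pm$ be copies of $A_\pm$ that are independent of $A_+$, and define
$$D^A_F(w)=\mathbb EF\big((1-w)A_++wA'_{\operatorname{sgn}w}\big)-\mathbb EF(A_+).$$
This measures the effect of splitting a unit jump of $Y$ into jumps $1-w$ and $w$. For bounded Lipschitz $F$, with $\hat A=|A_+|+|A'_+|+|A'_-|$,
$$|D_F^A(w)|^2\le C\,\mathbb E(1\wedge w^2\hat A^2).\tag{4}$$
The right side is $m$-integrable, because $m(dw)\le C|w|^{-1-\alpha}dw$ and $\mathbb E\hat A^\alpha<\infty$.

Let $\mathcal V(A)$ be the closure in the real space $L^2(m)$ of $\{D^A_F:F\text{ bounded Lipschitz}\}$. Define $\mathcal V(B)$ in the same way.

Put $\gamma=\min(\alpha,1)$, so that $|w|^\gamma\in L^2(m)$. Then
$$D_F^A\in\mathcal V(A)\quad\text{whenever }|F(x)-F(x')|\le C|x-x'|^\gamma\text{ for all }x,x'.\tag{5}$$
Indeed, truncating and mollifying $F$ preserves this bound, and the resulting functions converge pointwise to $D_F^A$ while dominated by $C'|w|^\gamma$.

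**Proposition 2.** *Let $X$ and $Z$ be real and conditionally independent given $Y$, and let $\nu(y=0)=0$. Then $\mathcal V(A)$ is orthogonal to $\mathcal V(B)$.*

*Proof.* Fix bounded Lipschitz $F,G$, and numbers $\delta\in(0,1]$ and $\varepsilon\in(0,\frac18)$. We let $t\downarrow0$ with $\varepsilon$ fixed. Constants $C$ do not depend on $t$ or $\varepsilon$, but $O$- and $o$-terms may depend on $\varepsilon$.

The vector $t^{1/\alpha}(X,Y,Z)$ has Lévy measure $t\nu$. Realize it as
$$(X^t,Y^t,Z^t)=S+\sum_{j=1}^N W_j\,(A_j,1,B_j).$$
Here $N$ is Poisson with mean $\lambda t$, where $\lambda=\int_{|w|>\varepsilon}n$. The $W_j$ are i.i.d. with density $n1_{|w|>\varepsilon}/\lambda$. Given these, the $(A_j,B_j)$ are independent marks corresponding to the signs of the $W_j$. The vector $S=(S_1,S_2,S_3)$ is independent of everything else and has Lévy measure $t\nu|_{\{|y|\le\varepsilon\}}$.

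*Step 1: the remainder $S$.* Considering the event $N=0$ and using (S2), we get $\mathbb P(|S|>r)\le Ctr^{-\alpha}$ when $\lambda t\le1$. Thus $S\to0$ in probability, and
$$\mathbb E(1\wedge a^2|S|^2)\le Ct|a|^\alpha,\qquad \mathbb E[|S|^2;|S|\le r]\le Ctr^{2-\alpha}.\tag{6}$$
For $\varphi$ as in (S2),
$$\mathbb E\varphi(X^t,Y^t,Z^t)=e^{-\lambda t}\,\mathbb E\varphi(S)+t\int_{|y|>\varepsilon}\varphi\,d\nu+o(t).$$
Therefore
$$t^{-1}\mathbb E\varphi(S)\to\int_{|y|\le\varepsilon}\varphi\,d\nu.\tag{7}$$
By the second bound in (6), this extends to bounded continuous $\varphi$ with $\varphi(v)=O(|v|^2)$ at the origin.

The variance of $S_2$ tends to zero and $S_2\to0$ in probability, so $\mathbb ES_2\to0$. With $\theta=\varepsilon^{-1}\log(1/t)$,
$$\log\mathbb Ee^{\theta(S_2-\mathbb ES_2)}=t\int_{|w|\le\varepsilon}(e^{\theta w}-1-\theta w)\,n(w)\,dw\le te^{\theta\varepsilon}\int_{|w|\le\varepsilon}\frac{w^2}{\varepsilon^2}\,n(w)\,dw=O(1).$$
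Hence
$$\mathbb P(S_2>\tfrac12)=O(t^{1/(4\varepsilon)})=o(t^2).\tag{8}$$

*Step 2: an exact identity.* Put $\bar F(y)=\mathbb EF(yA_+)$ and $\bar G(y)=\mathbb EG(yB_+)$. Let $J=1\{1\le Y^t\le1+\delta\}$ and $\mathcal G=\sigma(S,N,W_1,\dots,W_N)$, and set
$$U=\mathbb E[F(X^t)\mid\mathcal G]-\bar F(Y^t),\qquad V=\mathbb E[G(Z^t)\mid\mathcal G]-\bar G(Y^t).$$
The variables $X^t,Z^t$ are conditionally independent given $\mathcal G$, by Lemma 1. They are also conditionally independent given the $\mathcal G$-measurable variable $Y^t$, by hypothesis. Computing the expectation of $J\,(F(X^t)-\bar F(Y^t))(G(Z^t)-\bar G(Y^t))$ in these two ways gives
$$\mathbb E[JUV]=\mathbb E\big[J\,\mathbb E(U\mid Y^t)\,\mathbb E(V\mid Y^t)\big].\tag{9}$$

*Step 3: at most one jump.* If $J=1$, $N\le1$ and $S_2\le\frac12$, then $N=1$ and $W_1\ge\frac12$. This last event is independent of $S$ and has probability at most $Ct$. On it,
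$$U^2\le C\Big(1\wedge S_1^2+\int(1\wedge a^2S_2^2)\,\mathbb P(A_+\in da)\Big),$$
and similarly for $V$. By (6)–(8) and dominated convergence in $a$,
$$\limsup_{t\downarrow0}t^{-2}\,\mathbb E[J(U^2+V^2);N\le1]\le\eta(\varepsilon),\tag{10}$$
where
$$\eta(\varepsilon)=C\int_{|y|\le\varepsilon}\Big(1\wedge x^2+1\wedge z^2+\mathbb E(1\wedge y^2A_+^2)+\mathbb E(1\wedge y^2B_+^2)\Big)d\nu .$$
The integrand is $\nu$-integrable and $\nu(y=0)=0$. So $\eta(\varepsilon)\to0$ as $\varepsilon\to0$.

*Step 4: the right side of (9).* For small $t$, the measure $\mathbb P(Y^t\in\cdot\,,N=1)$ has density at least $ct$ on $[1,2]$, with $c>0$. The measure $\mathbb P(Y^t\in\cdot\,,N\ge2)$ has density $O(t^2)$ uniformly, since $W_1$ has a bounded density. Hence $J\,\mathbb P(N\ge2\mid Y^t)=O(t)$ uniformly, and
$$\mathbb E[J\,\mathbb E(U\mid Y^t)^2]\le2\,\mathbb E[JU^2;N\le1]+C\,\mathbb E[J\,\mathbb P(N\ge2\mid Y^t)^2],$$
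where the last term is $O(t^3)$. The same holds for $V$. By (10) and Cauchy–Schwarz, the right side of (9) is at most $(2\eta(\varepsilon)+o(1))t^2$ in absolute value.

*Step 5: two jumps.* Since $\mathbb P(N\ge3)=O(t^3)$, we conclude that
$$\limsup_{t\downarrow 0} t^{-2}\,\big|\mathbb E[JUV;N=2]\big|\le3\eta(\varepsilon).$$
Write the larger and the smaller of $W_1,W_2$ as $y(1-w)$ and $yw$. Since $S\to0$ and $W_1+W_2$ has a density, bounded convergence gives
$$t^{-2}\,\mathbb E[JUV;N=2]\to\int_1^{1+\delta}y^{-1-2\alpha}\int_{|w|>\varepsilon/y}D^A_{F(y\,\cdot)}D^B_{G(y\,\cdot)}\,dm\,dy .$$
The bound (4) holds for $F(y\,\cdot)$ uniformly in $y\in[1,2]$, and likewise for $G$. Letting $\varepsilon\to0$, we obtain
$$\int_1^{1+\delta}y^{-1-2\alpha}\,\big\langle D^A_{F(y\,\cdot)},D^B_{G(y\,\cdot)}\big\rangle_{L^2(m)}\,dy=0 .$$
The integrand is continuous in $y$, again by (4). Divide by $\delta$ and let $\delta\to0$. ∎

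## 4. Jumps of both signs

Call $A$ *degenerate* if $A_+=A_-=a$ almost surely for some constant $a$.

**Lemma 3.** *Let $c_\pm>0$ and let $A$ be nondegenerate. There are functions $D_k\in\mathcal V(A)$ converging pointwise to a function $D$, and constants $C,K$, such that*
$$|D_k(w)|\le C\max(|w|,|w|^\gamma)\ \text{ for all }w,\qquad D_k(w)\ge1\ \text{ for }w<-K.\tag{11}$$
*Moreover, for some $\theta\ge0$, one of the following holds for all $0<p<\frac12$ and $r>0$:*

*(i) $-\theta p\le D(p)\le0$ and $D(-r)\ge\theta r$;*

*(ii) $\alpha<1$, $\ 0\le D(p)\le\theta p^\alpha(1-p)^\alpha$ and $D(-r)\ge\theta\big((1+r)^\alpha-1\big)$.*

*Proof.* Adding the same constant to $A_+$ and $A_-$ does not change $\mathcal V(A)$. So assume that $0$ is a median of $A_+$. For $R\ge1$ let
$$F_R(x)=\min(|x|,R^{1-\gamma}|x|^\gamma),\qquad M_R=\mathbb EF_R(A_+)+\mathbb EF_R(A_-)\in(0,\infty),$$
and put $D_R=D^A_{F_R}/M_R$. The function $F_R$ is even, and concave and increasing on $[0,\infty)$. It is therefore subadditive, and $|F_R(x)-F_R(x')|\le F_R(x-x')$. By (5), $D_R\in\mathcal V(A)$. For $r>0$ we also have
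$$\min(r,r^\gamma)F_R(x)\le F_R(rx)\le\max(r,r^\gamma)F_R(x).\tag{12}$$
This gives the first bound in (11), with $C=2$. It also gives, for $r\ge1$,
$$D_R(-r)\ge r^\gamma\kappa_R-2,\qquad\text{where }\kappa_R=\mathbb EF_R(A_+-A'_-)/M_R .$$
In both cases below, $\kappa_R$ has a positive limit as $R\to\infty$. This yields the second bound in (11) for large $R$.

*Case 1: $M:=\mathbb E|A_+|+\mathbb E|A_-|<\infty$.* Then $\kappa_R\to\mathbb E|A_+-A'_-|/M>0$, and $D_R\to D:=D^A_{|\cdot|}/M$. Put $\theta=\mathbb E|A_+|/M$. The triangle inequality gives $D(p)\le0$. Since $0$ is a median, $\mathbb E|(1-w)A_++x|\ge(1-w)\mathbb E|A_+|$ for every $x$. Thus $D(w)\ge-\theta w$ for all $w$, and (i) holds.

*Case 2: $M=\infty$.* Then $\gamma=\alpha<1$ and $M_R\to\infty$. Let $U,U'$ be independent, each a fixed multiple of a copy of $A_+$ or $A_-$. For every $l>0$,
$$\mathbb E\big|F_R(U+U')-F_R(U)-F_R(U')\big|\le2\,\mathbb E\min\big(F_R(U),F_R(U')\big)\le2l+2\,\mathbb P(|U|>l)\,\mathbb EF_R(U').$$
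As $\mathbb EF_R(U')=O(M_R)$ and $l$ is arbitrary,
$$\mathbb EF_R(U+U')=\mathbb EF_R(U)+\mathbb EF_R(U')+o(M_R).\tag{13}$$
In particular $\kappa_R\to1$.

By Helly's theorem, the increasing functions $r\mapsto\mathbb EF_R(rA_\pm)/M_R$ converge pointwise, along some sequence $R\to\infty$, to functions $a_\pm\ge0$. Put $\theta=a_+(1)$. By (13), $D_R\to D$ along this sequence, where
$$D(p)=a_+(p)+a_+(1-p)-\theta,\qquad D(-r)=a_+(1+r)+a_-(r)-\theta .$$
Now (ii) follows from (12) and the inequality $x+x'-1\le xx'$ on $[0,1]^2$. ∎

**Proposition 4.** *If $0<c_+\le c_-$ and $\mathcal V(A)$ is orthogonal to $\mathcal V(B)$, then $A$ or $B$ is degenerate.*

*Proof.* Suppose not. Take $(D_k,D,\theta)$ for $A$ and $(D'_k,D',\theta')$ for $B$ from Lemma 3, with a common $K$. We have $\int D_kD'_k\,dm=0$. Dominated convergence on $[-K,\frac12)$ and Fatou's lemma on $(-\infty,-K)$ give
$$\int DD'\,dm\le0.\tag{14}$$
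If $D$ and $D'$ are both of type (i), or both of type (ii), or if $\theta\theta'=0$, then $DD'\ge0$ everywhere. Since $DD'\ge1$ on $(-\infty,-K)$, this contradicts (14).

In the remaining case the types differ, $\alpha<1$ and $\theta\theta'>0$. Then
$$\int_{w>0}DD'\,dm\ge-\theta\theta'c_+^2\int_0^{1/2}\frac{dp}{1-p}=-\theta\theta'c_+^2\log2 .$$
Using $(1+r)^\alpha-1\ge\alpha r(1+r)^{\alpha-1}$, we also get
$$\int_{w<0}DD'\,dm\ge\theta\theta'c_+c_-\int_0^\infty\frac{\alpha r^{1-\alpha}}{(1+r)^2}\,dr=\theta\theta'c_+c_-\,\Gamma(2-\alpha)\Gamma(1+\alpha).$$
By log-convexity, $\Gamma(2-\alpha)\Gamma(1+\alpha)\ge\Gamma(\frac32)^2=\pi/4>\log2$. Since $c_-\ge c_+$, this again contradicts (14). ∎

## 5. Jumps of one sign

Now let $c_-=0$, so that $m$ lives on $(0,\frac12)$. Write $A=A_+$ and $q=1-p$. Call $\mathcal V(A)$ *positive* if it contains a function that is strictly positive almost everywhere. Two positive spaces cannot be orthogonal.

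**Proposition 5.** *Suppose that $\mathcal V(A)$ is not positive. If $\alpha\ge1$, then $A$ is constant. If $\alpha<1$, there is $\kappa\in\mathbb C$ such that $\mathbb Ee^{isA}=e^{-\kappa s}$ for all $s\ge0$; that is, $A$ is Cauchy or constant.*

*Proof.* If $\alpha\ge1$, take $F(x)=\sqrt{1+x^2}$ in (5). By strict convexity, $-D_F^A>0$ everywhere unless $A$ is constant. From now on $\alpha<1$, so $\sqrt p\in L^2(m)$.

*Step 1: $\mathbb E|A|^\beta<\infty$ for all $0<\beta<1$.* Suppose this fails for some $\beta\in(\alpha,1)$. Repeat Case 2 of Lemma 3 with $F_R(x)=\min(|x|^\beta,R^{\beta-\alpha}|x|^\alpha)$ and $M_R=\mathbb EF_R(A)\to\infty$. Relation (13) holds with the same proof, taking $l\ge1$. Also $p^\beta F_R(x)\le F_R(px)\le p^\alpha F_R(x)$ for $0<p<1$.

So the functions $D^A_{F_R}/M_R\in\mathcal V(A)$ are dominated by $2p^\alpha$. Along a subsequence they converge pointwise, hence in $L^2(m)$, to a function that is at least $p^\beta+q^\beta-1>0$. This is a contradiction.

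*Step 2: notation and a regularity estimate.* Let $f(s)=\mathbb Ee^{isA}$, and let $s_*\in(0,\infty]$ be its first positive zero. On $[0,s_*)$ write $f=e^{-h}$, with $h$ continuous and $h(0)=0$. Put $H(s)=h(s)/s$ and
$$\Delta_s(p)=h(s)-h(ps)-h(qs)=s\big[p\,(H(s)-H(ps))+q\,(H(s)-H(qs))\big].\tag{15}$$
Taking $F(x)=e^{isx}$ gives $D_F^A/f(s)=e^{\Delta_s}-1$. Therefore
$$\operatorname{Re}(e^{\Delta_s}-1),\ \operatorname{Im}(e^{\Delta_s}-1)\in\mathcal V(A)\qquad(0<s<s_*).\tag{16}$$

Fix $s_0\in(0,1]$ with $|f-1|\le\frac12$ on $[0,s_0]$. By Step 1, $f$ and $h$ are Hölder of every order below 1 on $[0,s_0]$. Hence $s^\varepsilon H(s)\to0$ as $s\downarrow0$ for every $\varepsilon>0$. Moreover, for $s\le s_0$,
$$|\Delta_s(p)|\le C(ps)^{3/4},\qquad h(s)=1-f(s)+O(s^{3/2}).\tag{17}$$

For $\frac12\le u\le1$ and real $x$, differentiation in $u$ and the trivial bound give
$$\big|(1-e^{ix})-u^{-1}(1-e^{iux})\big|\le C\big(1\wedge(1-u)x^2\big).$$
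Since $1\wedge x^2\le C\int_0^1(1-\cos vx)\,dv$, we have $\mathbb E(1\wedge r^2A^2)\le C\sup_{v\le r}|h(v)|$ for $r\le s_0$. Combining these facts with (17),
$$|H(s)-H(su)|\le Cs^{-1}\sup_{v\le s\sqrt{1-u}}|h(v)|+C\sqrt s .$$
In particular, if $s\le s_0$ and $|H(v)|\le M\sqrt{s/v}$ for all $v\le s$, then
$$|H(s)-H(su)|\le CM(1-u)^{1/4}+C\sqrt s\qquad(\tfrac12\le u\le1).\tag{18}$$

*Step 3: averages of $H$ converge.* For $\rho\in\mathcal V(A)^\perp$ and $0<u<1$, define
$$K_\rho(u)=\int\big(p1_{u>p}+q1_{u>q}\big)\rho(p)\,m(dp).$$
We have $\int_0^1(p1_{u>p}+q1_{u>q})u^{-3/2}du=2(\sqrt p+\sqrt q-1)\le2\sqrt p$. So $K_\rho$ is defined almost everywhere, and $\int_0^1|K_\rho(u)|u^{-3/2}du<\infty$. For $s\le s_0$ put
$$\Phi_\rho(s)=\int_0^1H(su)K_\rho(u)\frac{du}u=\int\Big[p\int_{ps}^sH(v)\frac{dv}v+q\int_{qs}^sH(v)\frac{dv}v\Big]\rho(p)\,m(dp).$$
By (15), the derivative in $s$ of the bracket is $\Delta_s(p)/s^2$. By (16) and (17),
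$$\Big|\int\Delta_s\,\rho\,dm\Big|=\Big|\int(e^{\Delta_s}-1-\Delta_s)\,\rho\,dm\Big|\le C_\rho s^{3/2}.$$
Thus $|\Phi_\rho(s)-\Phi_\rho(s')|\le C_\rho\int_{s'}^sv^{-1/2}dv$ for $s'<s$. So $\Phi_\rho$ has a finite limit at $0$.

The Mellin transform of $K_\rho$ at $\omega\in\mathbb R$ is $\int_0^1u^{i\omega}K_\rho(u)\,du/u=\int e_\omega\rho\,dm$, where
$$e_\omega(p)=\frac{1-p^{1+i\omega}-q^{1+i\omega}}{i\omega},\qquad e_0(p)=-p\log p-q\log q .$$
Suppose it vanished at some $\omega$ for every $\rho\in\mathcal V(A)^\perp$. Then $\mathcal V(A)$ would contain $e_0$ if $\omega=0$, and
$$p\,(1-\cos(\omega\log p))+q\,(1-\cos(\omega\log q))$$
if $\omega\ne0$. Both are positive almost everywhere. So these Mellin transforms have no common zero.

Wiener's Tauberian theorem [5, Chapter 9] states that if the Fourier transforms of a family in $L^1(\mathbb R)$ have no common zero, then the translates of the family span a dense subspace. In the variable $\log u$, it gives:

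**(W)** If $\psi$ is bounded and continuous on $(0,\infty)$, and $\int_0^1\psi(su)K_\rho(u)\,du/u=0$ for all $s>0$ and all $\rho\in\mathcal V(A)^\perp$, then $\psi=0$.

*Step 4: $H$ has a finite limit at $0$.* We first show that $H$ is bounded on $(0,s_0]$, using the classical device of Pólya peaks. Suppose it is not. For $k\ge2$, let $s_k$ maximize $s^{1/k}|H(s)|$ on $(0,s_0]$, and put $M_k=|H(s_k)|$. Then $M_k\to\infty$, and hence $s_k\to0$. The functions $\psi_k(u)=H(s_ku)/M_k$, defined for $u\le s_0/s_k$, satisfy
$$|\psi_k(1)|=1,\qquad|\psi_k(u)|\le u^{-1/k}.$$
By (18) and Arzelà–Ascoli, a subsequence converges locally uniformly on $(0,\infty)$ to a continuous $\psi$ with $|\psi|\le1$ and $|\psi(1)|=1$. By dominated convergence,
$$\int_0^1\psi(su)K_\rho(u)\frac{du}u=\lim_k\frac{\Phi_\rho(s_ks)}{M_k}=0 .$$
This contradicts (W). So $H$ is bounded on $(0,s_0]$.

Now take any two sequences $s_k,s'_k\to0$, and put $\psi_k(u)=H(s_ku)-H(s'_ku)$. By (18), every subsequence has a further subsequence converging locally uniformly to a bounded continuous function. This limit satisfies the hypothesis of (W), because $\Phi_\rho(s_ks)-\Phi_\rho(s_k's)\to0$. It is therefore zero. So $H(s_k)-H(s'_k)\to0$, and $\kappa=\lim_{s\downarrow0}H(s)$ exists. Put $H(0)=\kappa$.

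*Step 5: $H$ is constant.* Let $r_0=\sup\{s<s_*:H=\kappa\text{ on }[0,s]\}$, and suppose that $r_0<s_*$. Choose $r_1\in(r_0,s_*)$ such that $|h(s)-\kappa s|<1$ on $[0,r_1]$. Then $|\Delta_s|<3<\pi$ for $s\le r_1$.

Suppose $\operatorname{Im}H$ is not constant on $[0,r_1]$. Let $s$ be the first point at which $|\operatorname{Im}(H-\kappa)|$ attains its maximum on this interval. By (15), $\operatorname{Im}\Delta_s(p)$ is nonzero and has the same sign for all $p$. The same is then true of
$$\operatorname{Im}(e^{\Delta_s}-1)=e^{\operatorname{Re}\Delta_s}\sin(\operatorname{Im}\Delta_s).$$
By (16), $\mathcal V(A)$ is positive, a contradiction.

So $\operatorname{Im}H$ is constant on $[0,r_1]$. Then $\Delta_s$ is real for $s\le r_1$, and $\operatorname{Re}H$ is not constant on $[0,r_1]$. At the first maximum point $s$ of $|\operatorname{Re}(H-\kappa)|$, the function $e^{\Delta_s}-1$ has a strict constant sign. This is again a contradiction.

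Thus $f(s)=e^{-\kappa s}$ on $[0,s_*)$. By continuity of $f$, this forces $s_*=\infty$. ∎

## 6. Proof of Theorem 1

In both (a) and (b), $X$ is in law a function of $Y$ and of randomness independent of $(Y,Z)$. This proves sufficiency.

For necessity, use (3). For all vectors $s$ and $u$, the triple $(\langle s,X'\rangle,Y,\langle u,Z'\rangle)$ satisfies the hypotheses of Proposition 2. Hence $\mathcal V(\langle s,A\rangle)$ is orthogonal to $\mathcal V(\langle u,B\rangle)$.

Suppose $c_->0$. By Proposition 4, either all $\langle s,A\rangle$ or all $\langle u,B\rangle$ are degenerate; say the former. Then $A_+=A_-=a$ for some vector $a$. The stable vector $X'-aY$ has zero Lévy measure, so it is constant. By (3), $X-aY$ is independent of $(Y,Z)$.

Suppose $c_-=0$. After possibly exchanging $X$ and $Z$, none of the spaces $\mathcal V(\langle s,A\rangle)$ is positive. If $\alpha\ge1$, Proposition 5 shows that $A$ is constant, and we conclude as before. By (S3), this completes (a).

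If $c_-=0$ and $\alpha<1$, Proposition 5 gives $\mathbb Ee^{ir\langle s,A\rangle}=e^{-r\kappa(s)}$ for all $r\ge0$ and all $s$. So the laws of $rA$ form a convolution semigroup, which defines a Cauchy process $\Lambda$. By (S3),
$$(X',Y,Z')\overset d=(x_0,y_0,z_0)+\sum_jW_j\,(A_j,1,B_j),$$
where the $W_j>0$ form a Poisson process with intensity $n$. By Lemma 1, the i.i.d. sequence $(A_j)$ is independent of $(W_j,B_j)_j$. Given $(W_j,B_j)_j$, the vector $X'-x_0$ therefore has characteristic function
$$\prod_je^{-W_j\kappa(s)}=e^{-(Y-y_0)\kappa(s)}.$$
Absorbing $x_0$ into $X^\circ$ gives (b). ∎

## 7. Markov processes

Let $\xi$ be $\alpha$-stable and Markov, and assume (H). If $X$ in Theorem 1(b) is real and bounded on one side, then $\Lambda$ must be deterministic, and the conclusion of (a) holds. So whenever $s<t<u$ and $\xi_t$ is nonconstant, at least one of the following holds:
$$
\begin{aligned}
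&\xi_u-b\xi_t\text{ is independent of }(\xi_s,\xi_t)\text{ for some }b;\\
&\xi_s-a\xi_t\text{ is independent of }(\xi_t,\xi_u)\text{ for some }a.
\end{aligned}\tag{19}
$$

For nonconstant $\xi_t$ and any $u\neq t$, write $t\to u$ if $\xi_u-b\xi_t$ is independent of $\xi_t$ for some $b=b(t,u)$. By (S1), this $b$ is unique. It is nonzero exactly when $\xi_t$ and $\xi_u$ are dependent.

Call $t$ *forward* if, for all $u>t$, we have $t\to u$ and $\xi_u-b(t,u)\xi_t$ is independent of $(\xi_s)_{s\le t}$. Define *backward* by reversing time.

**Lemma 6.** *Let $\xi_t$ be nonconstant.*

*(i) If $t\to u$ for all $u>t$, then $t$ is forward.*

*(ii) The time $t$ is forward or backward.*

*(iii) If $t<u<v$ and $t,u$ are forward, then $b(t,v)=b(t,u)b(u,v)$.*

*Proof.* (i) Let $s<t<u$ and $R=\xi_u-b(t,u)\xi_t$. In the first case of (19), $R$ is independent of $\xi_s$. In the second case, $R$ is independent of $\xi_s-a\xi_t$ and of $\xi_t$, hence of $\xi_s$ by (S1). By (S1) again, $R$ is independent of $(\xi_s)_{s\le t}$.

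(ii) If $t$ is not forward, then by (i) the relation $t\to u$ fails for some $u>t$. By (19), $t\to s$ for all $s<t$. Now apply (i) with time reversed.

(iii) We have
$$\xi_v-b(u,v)b(t,u)\xi_t=\big(\xi_v-b(u,v)\xi_u\big)+b(u,v)\big(\xi_u-b(t,u)\xi_t\big),$$
and the right side is independent of $\xi_t$. ∎

### Proof of Theorem 2

*Sufficiency.* Assume (1). For $t\in I_+$, the family $(\zeta_u-\zeta_t)_{u>t}$ is independent of $(\zeta_s)_{s\le t}$, by (S1). This gives the Markov property at $t$ within $I$. The case $t\in I_-$ is symmetric. Independent Markov processes on disjoint intervals together form a Markov process.

*Necessity.* Write $s\sim u$ if $s=u$ or if $\xi_s,\xi_u$ are dependent. We claim that, for $s<t<u$,
$$s\sim u\iff s\sim t\text{ and }t\sim u.\tag{20}$$
If $\xi_t$ is constant, both sides fail, by the Markov property. Otherwise we may assume by symmetry that the first case of (19) holds. Then $t\sim u$ if and only if $b\ne0$. Cancelling the characteristic function of $\xi_u-b\xi_t$ shows that $\xi_s$ is independent of $\xi_u$ if and only if it is independent of $b\xi_t$. This proves (20).

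By (20), $\sim$ is an equivalence relation whose classes are intervals. By (S1), the restrictions of $\xi$ to the classes are independent. One-point classes satisfy (1) trivially. Let $I$ be a larger class, so that $\xi_t$ is nonconstant for all $t\in I$. Let $I_+$ be the set of forward times in $I$. By Lemma 6(ii), all times in $I_-=I\setminus I_+$ are backward.

We show that $I_-<I_+$. Suppose instead that $s<t$ with $s\in I_+$ and $t\in I_-$. Then $s\to t$ and $t\to s$, with nonzero coefficients $b$ and $a$. By (S1), the Lévy measure of $(\xi_s,\xi_t)$ is carried by
$$\big(\{x_s=0\}\cup\{x_t=bx_s\}\big)\cap\big(\{x_t=0\}\cup\{x_s=ax_t\}\big)\subset\{x_t=bx_s\}.$$
Hence $\xi_t-b\xi_s$ is constant. For every $u>t$, the relation $s\to u$ then implies $t\to u$. By Lemma 6(i), $t$ is forward, a contradiction.

By Lemma 6(iii), there is a nowhere zero function $g$ on $I_+$ with $b(t,u)=g(u)/g(t)$ for $t<u$. The time-reversed argument defines $g$ on $I_-$. This proves (1).

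*The symmetric case.* Clearly (2) implies (1). Conversely, assume (1) and write $\mathbb Ee^{i\theta\zeta_t}=e^{-\sigma(t)|\theta|^\alpha}$. For $t<u$ in $I_+$, the increment $\zeta_u-\zeta_t$ is S$\alpha$S with parameter $\sigma(u)-\sigma(t)\ge0$. Put $\tau(t)=\sigma(t)-\inf_{I_+}\sigma$ on $I_+$.

If the infimum is attained at $t_0$, put $V_+=\zeta_{t_0}$. Then $\zeta_t=V_+$ almost surely for $t\le t_0$ in $I_+$. Otherwise choose decreasing $t_k\in I_+$ with $\tau(t_k)\to0$. This sequence eventually lies below any given point of $I_+$, and $(\zeta_{t_k})$ is Cauchy in probability. Let $V_+$ be its limit.

In both cases, (1) shows that $(\zeta_t-V_+)_{t\in I_+}$ has the law of $(L_+(\tau(t)))_{t\in I_+}$ and is independent of $\big(V_+,(\zeta_s)_{s\in I_-}\big)$. The same construction on $I_-$ gives (2), with $V_\pm=0$ if $I_\pm$ is empty. ∎

### Proof of Theorem 3

The listed processes and their time reversals are stationary and Markov. Conversely, let $\xi$ be stationary, stable and Markov. We may assume that $\xi_0$ is nonconstant. By Lemma 6(ii) and stationarity, after reversing time if necessary, every time is forward.

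Then $b(t,t+r)=b(r)$ does not depend on $t$, and $b(r+r')=b(r)b(r')$ for $r,r'>0$. Let $\phi$ be the characteristic function of $\xi_0$. The innovation $\xi_{t+r}-b(r)\xi_t$ is independent of $(\xi_s)_{s\le t}$ and has characteristic function
$$\phi(\theta)/\phi(b(r)\theta).\tag{21}$$
By (S3), $|b(r)|\le1$, with equality exactly when the innovation is constant.

Let $T=\mathbb Z$ and $a=b(1)$. The variables $\varepsilon_t=\xi_t-a\xi_{t-1}$ are i.i.d. and stable. If $|a|<1$, iteration gives $\xi_t=\sum_{k\ge0}a^k\varepsilon_{t-k}$. If $a=1$, stationarity forces the constant innovation to be zero. If $a=-1$, call the constant innovation $2\mu$. Then $\xi_t=\mu+(-1)^t(\xi_0-\mu)$, and $\xi_0-\mu$ is symmetric by stationarity.

Let $T=\mathbb R$. Then $b(r)=b(r/2)^2\in[0,1]$, so $b$ is multiplicative and nonincreasing. Hence either $b\equiv0$, or $b(r)=e^{-\lambda r}$ with $\lambda\ge0$. The case $b\equiv0$ gives an i.i.d. family, and $\lambda=0$ gives a process constant in time.

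For $\lambda>0$, (21) shows that $\lambda$ and $\phi$ determine all finite-dimensional laws. Take $L$ with Lévy measure $\alpha\lambda$ times that of $\xi_0$. Then $\int_{-\infty}^0e^{\lambda s}dL_s$ has the same Lévy measure as $\xi_0$, and it has the same law for a suitable drift of $L$. The corresponding Ornstein–Uhlenbeck process is forward at all times, with the same $b$ and $\phi$. It therefore has the law of $\xi$. ∎
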